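\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\Tm}{T_{\rm mix}}

\begin{document}

\title{Mean Field Swendsen-Wang Dynamics Through the Critical Window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Long, Nachmias, Ning and Peres showed that the Swendsen-Wang dynamics for the Ising model on $K_n$, with $p=c/n$ and $c$ fixed, has mixing time of order $1$, $n^{1/4}$ or $\log n$ according as $c<2$, $c=2$ or $c>2$. We find the asymptotics of the mixing time, with constants, and allow $c=2(1+\delta)$ to depend on $n$. The critical window is $\delta=O(n^{-1/2})$. Inside it the distance to stationarity converges, on the time scale $n^{1/4}$, to that of an explicit diffusion, and there is no cutoff. When $\delta\to0$ outside the window there is cutoff, at $\frac{\pi\sqrt3}{2}|\delta|^{-1/2}$ for $\delta<0$ and at $\frac{\sqrt3}{4}\delta^{-1/2}\log(\delta^2n)$ for $\delta>0$. For fixed $c<2$ we determine the mixing time to within one step. The largest mixing time over all temperatures is asymptotic to a constant times $n^{1/4}$.
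\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Swendsen-Wang (SW) chain \cite{SW} samples the Ising model by giving new spins to whole percolation clusters. In this way it avoids the low temperature bottleneck of single-site dynamics. Guo and Jerrum \cite{GJ} proved that it mixes in polynomial time on every graph. A conjecture attributed to Peres says that $O(n^{1/4})$ steps suffice on any $n$-vertex graph at any temperature.

The exponent $1/4$ comes from the complete graph, where it was predicted in \cite{RTK,PBKD}. Cooper, Dyer, Frieze and Rue \cite{CDFR} gave an $O(\sqrt n)$ bound on $K_n$ for percolation parameter $p=c/n$ with fixed $c\neq2$. Long, Nachmias, Ning and Peres \cite{LNNP} then found the order of the mixing time for every fixed $c$: it is $1$ for $c<2$, $n^{1/4}$ for $c=2$, and $\log n$ for $c>2$. For fixed $c>2$, Blanca and Song \cite{BS} identified the constant in front of $\log n$ and proved cutoff with a bounded window. Their result also covers the Potts model, whose mean field behavior is described in \cite{GSV,GLP}. These works do not give the asymptotics at $c=2$, and they do not treat temperatures that approach the critical one as $n$ grows.

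In this paper we settle both questions. Write $c=2(1+\delta)$. When $\delta\sqrt n$ converges, and in particular when $c=2$, we find the limit of the total variation distance at time $tn^{1/4}$ and the limit of the rescaled spectral gap. When $\delta\to0$ and $|\delta|\sqrt n\to\infty$, we prove cutoff and locate it. One consequence is the conjectured $O(n^{1/4})$ bound for complete graphs, uniformly in the temperature.

Ding, Lubetzky and Peres \cite{DLP} carried out the analogous study for Glauber dynamics. The window there also has width $n^{-1/2}$, and on its high temperature side the chain needs order $|\delta|^{-1}\log(\delta^2n)$ sweeps. The SW chain needs order $|\delta|^{-1/2}$ steps, and it has cutoff although there is no logarithmic factor.

\section{Statement of the results}

One step of the SW chain on $K_n$ starts from $\sigma\in\{-1,1\}^n$, joins each pair of vertices of equal spin independently with probability $p$, and gives each resulting component an independent uniform spin. Its kernel $P$ is reversible for the Ising measure $\pi_n(\sigma)\propto\exp(\beta\sum_{v<v'}\sigma(v)\sigma(v'))$, where $p=1-e^{-2\beta}$. With $\|\cdot\|$ denoting total variation distance, put
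$$d(t)=\max_\sigma\|P^t(\sigma,\cdot)-\pi_n\|,\qquad \Tm(\alpha)=\min\{t:d(t)\le\alpha\},$$
and let $\gap$ be the spectral gap of $P$. Throughout,
$$p=c/n,\qquad c=2(1+\delta),\qquad b=1-2/c=\delta/(1+\delta).$$

Let $\rho(\theta)$ be the largest root of $1-\rho=e^{-\theta\rho}$. As in \cite{LNNP}, define
$$\phi(x)=\frac{1+x}{2}\,\rho\Big(\frac{c(1+x)}2\Big),\qquad -1\le x\le 1.$$
For $c<2$, let $k(c)$ be the least $k$ for which the $k$-th iterate $\phi^k(1)$ vanishes. Lemma \ref{phi} gives $k(c)\le\lceil c/(2-c)\rceil$. For $c>2$, define $x_*>0$ and $a_*$ by
$$x_*=\tanh(cx_*/2),\qquad \frac1{a_*}=1+\frac{1-\frac c2(1-x_*^2)}{x_*}.$$
For $\lambda\in\mathbb R$, let $\nu$ be the probability measure on $(0,\infty)$ with density $w(z)\propto\exp(\lambda z^2/2-z^4/12)$. Consider the diffusion, instantaneously reflected at $0$, with generator
\begin{equation}\label{gen}
\LL f=\frac1w\Big(\frac{wf'}{z}\Big)'=\frac1zf''+\Big(\lambda-\frac{z^2}3-\frac1{z^2}\Big)f'.
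\end{equation}
Let $q_t(z,y)$ be its transition density with respect to $\nu$, let $\gamma_\lambda$ be its spectral gap, and set
$$D_\lambda(t)=\sup_{z>0}\ \frac12\int|q_t(z,y)-1|\,\nu(dy).$$

\begin{theorem}\label{main}
Let $c=c_n$ stay in a compact subset of $(0,\infty)$, and fix $\alpha\in(0,1)$.
\begin{enumerate}
\item[(i)] If $\delta\sqrt n\to+\infty$, then
$$\Tm(\alpha)=\frac{\log(\delta^2n)}{2\log(1/a_*)}+O(\delta^{-1/2}).$$
If also $\delta\to0$, this is $(\frac{\sqrt3}4+o(1))\,\delta^{-1/2}\log(\delta^2n)$.
\item[(ii)] If $\delta\sqrt n\to\lambda\in\mathbb R$, then $d(\lfloor tn^{1/4}\rfloor)\to D_\lambda(t)$ for all $t>0$. The function $D_\lambda$ is a decreasing homeomorphism from $(0,\infty)$ onto $(0,1)$, so there is no cutoff. Moreover,
$$n^{-1/4}\,\Tm(\alpha)\to D_\lambda^{-1}(\alpha),\qquad n^{1/4}\gap\to\gamma_\lambda>0.$$
\item[(iii)] If $\delta\sqrt n\to-\infty$ and $\delta\to0$, then $\Tm(\alpha)=(\frac{\pi\sqrt3}2+o(1))\,|\delta|^{-1/2}$.
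\item[(iv)] If $\limsup c_n<2$, then $\Tm(\alpha)\le k(c_n)+1$ for large $n$. If $c<2$ is fixed, then $\Tm(\alpha)\in\{k(c),k(c)+1\}$ for large $n$.
\end{enumerate}
\end{theorem}

The theorem contains the three orders found in \cite{LNNP}. For fixed $c$, part (i) is the Ising case of \cite{BS}.

\begin{corollary}\label{cor}
Fix $\alpha\in(0,1)$. Uniformly for $c$ in a compact subset of $(0,\infty)$ and $n$ large,
$$\Tm(\alpha)\asymp\frac{\log(2+n\max\{\delta,0\}^2)}{|\delta|^{1/2}+n^{-1/4}}.$$
Furthermore, $n^{-1/4}\sup_{0\le p<1}\Tm(\alpha)$ converges to $\sup_\lambda D_\lambda^{-1}(\alpha)$, which is finite.
\end{corollary}

\subsection{Random graph estimates}
Two estimates for $G(m,p)$ drive the proof. If $mp=1+\eps$ with $\eps\to0$ and $\eps^3m\to\infty$, then the largest component satisfies
$$\E|\C_1|=\rho(1+\eps)\,m-(1+o(1))\,\eps^{-2};$$
see Theorem \ref{giant}. The correction is the source of the term $-z^{-2}$ in \eqref{gen}. Theorem \ref{smooth} bounds the characteristic function of the randomly signed sum of the component sizes, uniformly up to and including $mp=1$.

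\section{Mixing time preliminaries}

Until Section \ref{extreme}, $c$ lies in a fixed compact subset of $(0,\infty)$. The positive constants $C$ and $\kappa$ may depend on this set and may change between occurrences, and $n$ is large. We pass to subsequences freely, and use limit statements in their equivalent uniform form.

Let $M(\sigma)=\sum_v\sigma(v)$. The \emph{magnetization chain} $X_t=|M(\sigma_t)|/n$ is Markov. Denote its kernel by $Q$ and its stationary law by $\mu$, and put $d_x(t)=\|Q^t(x,\cdot)-\mu\|$. In the coupling of \cite{ES}, $P$ is a conditional expectation followed by its adjoint. Hence $P$ and $Q$ are reversible and positive semidefinite.

Let $\Pi$ be the kernel that permutes the vertices uniformly. It commutes with $P$, so $e_\sigma(t)=\|P^t(\sigma,\cdot)-P^t\Pi(\sigma,\cdot)\|$ is nonincreasing in $t$. For $t\ge1$ the law of $\sigma_t$ is invariant under the global spin flip. Therefore, with $x=|M(\sigma)|/n$,
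\begin{equation}\label{reduce}
d_x(t)\le\|P^t(\sigma,\cdot)-\pi_n\|\le d_x(t)+e_\sigma(t).
\end{equation}
To bound $e_\sigma(t)$ we combine a coupling from \cite{CDFR} with the use of isolated vertices in \cite{LNNP}.

\begin{lemma}\label{exch}
\textup{(a)} For every $p$, we have $e_\sigma(t)\le n2^{-t}$.

\textup{(b)} If $2^t/\sqrt n\to\infty$, then $\max_\sigma e_\sigma(t)\to0$.

\textup{(c)} If $c\le2$ and the larger spin class of $\sigma$ has size at most $(1+O(n^{-1/3}))/p$, then $e_\sigma(2)\to0$.
\end{lemma}

\begin{proof}
Let $N$ be the smaller spin class of $\sigma$, let $m=|N|$, and let $M_N$ be the sum of the spins in $N$. Suppose that $\zeta,\zeta'$ have equal $M$ and differ exactly on $W$. Then $\zeta'=\zeta\circ\iota$, where the involution $\iota$ fixes each vertex outside $W$ and matches vertices of $W$ with opposite spins. If $\hat\zeta\sim P(\zeta,\cdot)$, then $\hat\zeta\circ\iota\sim P(\zeta',\cdot)$. These two configurations have equal $M$. Matched vertices lie in different clusters, so each disagreement survives with probability $1/2$. Running this coupling from $\sigma$ and a uniformly permuted copy gives $e_\sigma(t)\le\E|W_t|\le2m2^{-t}$. This proves (a).

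Both laws in the definition of $e_\sigma(t)$ are invariant under permutations preserving $N$, so it suffices to compare the laws of $(M,M_N)$. Put $\Delta=M_N(\hat\zeta\circ\iota)-M_N(\hat\zeta)$. We claim that if $|W|\le m/2$, then the laws of $(M,M_N)$ under $P(\zeta,\cdot)$ and $P(\zeta',\cdot)$ are within
\begin{equation}\label{iso}
C(1+\E|\Delta|)/\sqrt m.
\end{equation}
By Chebyshev's inequality, with probability $1-O(1/m)$ the percolation step leaves at least $\kappa m$ isolated vertices in each of $N\setminus W$ and $N^c\setminus W$. Pair the former with the latter. With probability $1-O(1/m)$, at least a third of the pairs receive opposite spins. Condition on everything except the orientations of these pairs. This fixes $M$ and the even integer $\Delta$, while $M_N$ is a constant plus a sum of at least $\kappa m$ independent signs. Shifting such a sum by $\Delta$ changes its law by at most $C|\Delta|/\sqrt m$, and the claim follows.

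Apply the claim at the last step, using $|\Delta|\le2|W|$. We get $e_\sigma(t)\le C(m^{-1/2}+\sqrt n\,2^{-t})$. This proves (b) when $m>2^{t/2}$, and the bound $2m2^{-t}$ proves it otherwise.

For (c), let $\sigma_1'$ be a uniformly permuted copy of $\sigma_1$. Theorem \ref{giant}(c) below gives $\E M(\sigma_1)^2\le Cn^{4/3}$ and $\E M_N(\sigma_1)^2\le Cm^{4/3}$. Also $\E M_N(\sigma_1')^2\le m+m^2\E X_1^2\le Cm^{4/3}$.

Suppose first that $m\to\infty$. After a permutation preserving $N$, the configurations $\sigma_1$ and $\sigma_1'$ differ at $|M_N(\sigma_1)-M_N(\sigma_1')|$ vertices. So we need only treat $\zeta,\zeta'$ with $M=O(n^{2/3})$ and $|W|=O(m^{2/3})$. In the step from $\zeta$, two given vertices share a cluster with probability $O(n^{-2/3})$, again by Theorem \ref{giant}(c). Since $\Delta$ is a signed sum of spins in $W$, we have $\E\Delta^2\le|W|+C|W|^2n^{-2/3}=O(m^{2/3})$. Thus \eqref{iso} tends to $0$.

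If $m$ is bounded, then already $e_\sigma(1)\to0$. Indeed, under both laws $M_N$ is, up to total variation $o(1)$, a sum of $m$ independent signs that is independent of $M$. For $\sigma_1'$ this holds because $M=o(n)$ in probability. For $\sigma_1$, the set $N$ spans no open edge with probability $1-o(1)$, the variable $M-M_N$ is independent of $M_N$, and isolated vertices make its law asymptotically invariant under bounded even shifts.
\end{proof}

The next lemma turns hitting times into mixing from a given state. Following Basu, Hermon and Peres \cite{BHP}, we use Starr's inequality \cite{St}: a reversible kernel $Q$ satisfies $\|\sup_{k\ge0}|Q^{2k}f|\|_2\le2\|f\|_2$.

\begin{lemma}\label{small}
Suppose that $\|Q^2(x,\cdot)-Q^2(y,\cdot)\|\le1-\kappa$ for all $x,y$ in a nonempty set $I$. Let $\tau$ be the hitting time of $I$, let $\tau^+$ be the first time $t\ge2$ with $X_t\in I$, and put
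$$h(x)=\E_x\tau+\E_\mu\tau+\frac2\kappa\max_{y\in I}\E_y\tau^+.$$
Then $d_x(2t)\le5\sqrt{h(x)/t}$ for all $x$ and all $t\ge1$.
\end{lemma}

\begin{proof}
Let $f$ be an indicator function minus its $\mu$-mean, and let $F=\sum_{k<t}Q^kf$. Since $|QF-F|\le1$, every stopping time $S$ satisfies $|F(x)-\E_xF(X_S)|\le\E_xS$. Taking $S=\tau^+$ shows that the oscillation $\omega$ of $F$ on $I$ obeys $\omega\le(1-\kappa)\omega+2\max_I\E_y\tau^+$. Taking $S=\tau$ and using $\mu(F)=0$ then gives $|F(x)|\le h(x)$. Hence $t^{-1}\sum_{k<t}Q^k(x,\cdot)$ is within $h(x)/t$ of $\mu$.

The spectrum of $Q$ lies in $[0,1]$, so $\|Q^tf\|_2^2\le\|F/t\|_2^2\le\mu(h)/t\le2h(x)/t$. Let $g=\sup_{k\ge t}|Q^kf|\le1$. Starr's inequality, applied to $Q^tf$ and $Q^{t+1}f$, gives $\mu(g)\le4\sqrt{h(x)/t}$. Finally,
$$|Q^{2t}f(x)|\le\frac1t\sum_{k<t}Q^kg(x)\le\mu(g)+\frac{h(x)}t.\qedhere$$
\end{proof}

\begin{lemma}\label{descent}
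If $\E_xX_1\le x-\kappa x^2$ for all $x>a$, then the hitting time of $[0,a]$ has mean at most $2/(\kappa a)$ from every state.
\end{lemma}

\begin{proof}
Let $F(x)=x/a^2$ for $x\le a$ and $F(x)=2/a-1/x$ for $x\ge a$. This function is increasing and concave, with values in $[0,2/a]$. By Jensen's inequality $\E_xF(X_1)\le F(x)-\kappa$ for $x>a$. Now apply optional stopping.
\end{proof}

\section{Outline of the proof of Theorem \ref{main}}

By \eqref{reduce} and Lemma \ref{exch}, the main task is to understand $X_t$. When $|\delta|+n^{-1/3}\ll x\ll1$, a step from $x$ has mean and variance approximately
$$\delta-\frac{x^2}3-\frac1{nx^2}\qquad\text{and}\qquad\frac2{nx}.$$
The natural scale of $x$ is therefore $u=|\delta|^{1/2}$ outside the window and $u=n^{-1/4}$ inside it, and the time scale is $1/u$. Section \ref{chain} proves these estimates and two consequences. Theorem \ref{couple} couples chains that start close together, and Theorem \ref{escape} shows that the chain leaves a neighborhood of $0$ quickly.

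\subsection{Part (i)} After $O(1/u)$ steps the chain follows an orbit of $\phi$, which approaches $x_*$ at rate $a_*$. Mixing occurs when the orbit is within the stationary fluctuation $1/(u\sqrt n)$ of $x_*$.

\subsection{Parts (iii) and (iv)} In (iii), $X_t/u$ follows the equation $\dot z=-(1+z^2/3)$, which runs from $\infty$ to $0$ in time $\pi\sqrt3/2$. From states of size $o(u)$, Lemma \ref{small} gives mixing in $o(1/u)$ further steps. In (iv) the descent takes $k(c)$ steps, and one more step suffices.

\subsection{Part (ii)} We test the chain only against functions that are constant near $0$ and $\infty$. These form a core for $\LL$, so precise estimates for critical random graphs are not needed. This gives weak convergence, and Theorem \ref{couple} upgrades it to convergence of total variation distances.

\section{Random graph estimates}

In this section the graph is $G(m,p)$, the mean degree $\theta=mp$ is bounded, and $\rho=\rho(\theta)$. List the components as $\C_1,\C_2,\dots$ by decreasing size, breaking ties by least vertex. With independent uniform signs $\xi_j$, put
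$$\Sigma_k=\sum_{j\ge1}|\C_j|^k,\quad\Sigma_k'=\sum_{j\ge2}|\C_j|^k,\quad V=\sum_{j\ge1}\xi_j|\C_j|,\quad U=|\C_1|+\sum_{j\ge2}\xi_j|\C_j|.$$
Then $|U|$ and $|V|$ have the same law, $\E V^2=\E\Sigma_2$, and $\E V^4\le3\E\Sigma_2^2$.

We quote three results. First, for $\theta=1-\eps<1$ and $k\ge2$,
\begin{equation}\label{JL}
\E\Sigma_2\le m/\eps,\qquad\E\Sigma_k\le C_km\eps^{3-2k},\qquad\Var\Sigma_2\le Cm\eps^{-5},
\end{equation}
and if $\eps^3m\to\infty$ then $\E\Sigma_2\sim m/\eps$ and $\E\Sigma_3\sim m/\eps^3$. See Janson and Luczak \cite[Theorem 1.1 and Section 3]{JL}.

Second, for $\theta=1+\eps$ with $\eps^3m\ge1$ and $0\le\omega\le3\sqrt{\eps^3m}$,
\begin{equation}\label{BR}
\P\big(\big||\C_1|-\rho m\big|\ge\omega\sqrt{m/\eps}\big)\le Ce^{-\kappa\omega^2}.
\end{equation}
This is the uniform form of a theorem of Bollob\'as and Riordan \cite[Theorem 4 and Remark 3]{BR}. It extends to all $\omega$. Indeed, $\rho\le2\eps$, so for larger $\omega$ only the upper tail matters. Write $\omega\sqrt{m/\eps}=3\eps'm$, where we may assume $\eps'\le1/3$. Raising $\theta$ to $1+\eps'$ bounds this tail by $Ce^{-\kappa\eps'^3m}\le Ce^{-\kappa\omega^2/9}$.

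Third, if $\theta=1+\eps$ with $\eps\to0$ and $\eps^3m\to\infty$, then $(|\C_1|-\rho m)/\sqrt{2m/\eps}$ converges in law to a standard normal. This is due to Pittel and Wormald \cite{PW}; see also \cite[Theorem 1]{BR}.

\begin{theorem}\label{giant}
\textup{(a)} If $\theta=1+\eps$ and $\eps^3m$ exceeds a large constant, then $\E(U-\rho m)^4\le Cm^2/\eps^2$ and $|\E U-\rho m|\le C\eps^{-2}$.

\textup{(b)} If moreover $\eps\to0$ and $\eps^3m\to\infty$, then
$$\E U=\E|\C_1|=\rho m-(1+o(1))\eps^{-2},\qquad\E(U-\rho m)^2\sim3m/\eps.$$

\textup{(c)} If $\theta\le1+Bm^{-1/3}$, then $\E\Sigma_2^2\le C(B)m^{8/3}$. For every $\theta$, we have $\E(U-\rho m)^4\le Cm^{8/3}$.
\end{theorem}

\begin{lemma}\label{large}
For every $B\ge1$ there is $\kappa(B)>0$ such that $\P(|\C_1|\ge Bm^{2/3})\ge\kappa(B)$ whenever $\theta\ge1-m^{-1/3}$ and $m$ is large.
\end{lemma}

\begin{theorem}\label{smooth}
Let $\theta\le1$ be bounded away from $0$, let $m$ be large, and put $\bar\eps=\max\{1-\theta,m^{-1/3}\}$ and $s=\sqrt{m/\bar\eps}$.

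\textup{(a)} For $|\omega|\le\pi/2$ we have $|\E e^{i\omega V}|\le C\exp(-\kappa|s\omega|^{3/2})$. Consequently $\P(V=k)\le C/s$ for all $k$.

\textup{(b)} Fix $B$, and let $m',s',V'$ belong to a second such graph, with $1/B\le s/s'\le B$. If $|h|\le Bs$ and $h\equiv m-m'\pmod 2$, then the laws of $V$ and $V'+h$ are within $1-\kappa(B)$ in total variation.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{giant}]
Put $\Lambda=\eps^3m$ and $\eps_*=1-\theta(1-\rho)$. Recall that $\eps_*\asymp\rho\asymp\eps$, and that $\eps_*\sim\eps$ and $\rho\sim2\eps$ as $\eps\to0$. By \eqref{BR}, $\E(|\C_1|-\rho m)^4\le Cm^2/\eps^2$, and the event $\mathcal B=\{(m-|\C_1|)p>1-\eps_*/2\}$ has probability at most $Ce^{-\kappa\Lambda}$.

Given $\C_1$, the rest of the graph is $G(m-|\C_1|,p)$ conditioned on a decreasing event. By Harris' inequality, dropping this condition can only increase the mean of an increasing function. Use \eqref{JL} off $\mathcal B$, and compare with $G(m,p)$ on $\mathcal B$. This gives
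\begin{align*}
\E\Sigma_4'&\le Cm\eps^{-5}+\P(\mathcal B)\big(\E|\C_1|^4+\E\Sigma_4'\big),\\
\E(\Sigma_2')^2&\le Cm^2\eps^{-2}+2\P(\mathcal B)\big(\E|\C_1|^4+\E(\Sigma_2')^2\big).
\end{align*}
Since $\E|\C_1|^4\le C(\eps m)^4$, for large $\Lambda$ we obtain $\E\Sigma_4'\le Cm\eps^{-5}$ and $\E(\Sigma_2')^2\le Cm^2\eps^{-2}$. The fourth moment bound in (a) follows. So does the first claim of (c), by monotonicity in $p$. These two bounds together give the second claim of (c).

For the mean we change the number of vertices while keeping $p$ fixed, a device used by R\'ath \cite{R}. Let $K=\lfloor\sqrt{m/\eps}\rfloor$ and
$$a_m(k)=m\,\P(|\C(v)|=k)=k\binom mk(1-p)^{k(m-k)}\,\P(G(k,p)\text{ is connected}).$$
We have $\P(|\C_1|\le K)\le Ce^{-\kappa\Lambda}$ and $\E\Sigma_4'\le CK^4/\Lambda$. Hence
\begin{equation}\label{trunc}
\E\Sigma_i'=\sum_{k\le K}k^{i-1}a_m(k)+O(K^i/\Lambda),\qquad i=1,2.
\end{equation}
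Let $m'=\lfloor(1-\rho)m\rfloor$, so that $1-m'p=\eps_*+O(1/m)$. Then
$$\frac{a_m(k)}{a_{m'}(k)}=\Big(\frac m{m'}(1-p)^{m-m'}\Big)^k\prod_{j<k}\frac{1-j/m}{1-j/m'}.$$
The function $\log y-py$ takes equal values at $m$ and $(1-\rho)m$, and its derivative near the latter point is $O(\eps/m)$. The first factor is therefore $\exp(O(k\eps/m))$. Expanding the product gives, for $k\le K$,
$$\frac{a_m(k)}{a_{m'}(k)}=1+\frac{(m-m')k^2}{2mm'}\big(1+O(K/m)\big)+O\Big(\frac{k\eps}m+\frac{k^4}{K^4}\Big).$$
Insert this into \eqref{trunc}, and write $\E'$ for expectation in the subcritical graph $G(m',p)$. By \eqref{JL}, $\E'\Sigma_2\le Cm/\eps$ and $\E'\Sigma_4\le CK^4/\Lambda$. These bounds control the error terms and the terms with $k>K$, and we find
\begin{align*}
\E\Sigma_1'&=m'+\frac{m-m'}{2mm'}\big(1+O(K/m)\big)\E'\Sigma_3+O(1+K/\Lambda),\\
\E\Sigma_2'&=\E'\Sigma_2+O(K^2/\Lambda).
\end{align*}
Here $K/\Lambda\le\eps^{-2}\Lambda^{-1/2}$. The middle term of the first line is $O(\eps^{-2})$, and in case (b) it is asymptotic to $\eps^{-2}$. Since $|\C_1|=m-\Sigma_1'$, the claims about $\E U$ follow.

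In case (b) the second line gives $\E\Sigma_2'\sim m/\eps$. The central limit theorem and \eqref{BR} give $\E(|\C_1|-\rho m)^2\sim2m/\eps$. The sum of these two quantities is $\E(U-\rho m)^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{large}]
Let $\theta\le1$ be bounded away from $0$ and let $k\le m/2$. By Cayley's and Stirling's formulas,
\begin{align}
\P(|\C(v)|=k)&\ge\binom{m-1}{k-1}k^{k-2}p^{k-1}(1-p)^{km-k^2/2}\notag\\
&\ge\kappa k^{-3/2}\exp\Big(k(1-\theta+\log\theta)-\frac{(1-\theta)k^2}{2m}-\frac{Ck^3}{m^2}\Big)\notag\\
&\ge\kappa k^{-3/2}\exp\big(-Ck(1-\theta)^2-Ck^3/m^2\big).\label{tree}
\end{align}
By monotonicity we may take $\theta=1-m^{-1/3}$. Summing over $Bm^{2/3}\le k\le2Bm^{2/3}$ gives $\E[\Sigma_2;\,|\C_1|\ge Bm^{2/3}]\ge\kappa(B)m^{4/3}$. Now use the Cauchy-Schwarz inequality and Theorem \ref{giant}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Let $r=\min\{1,\max\{\bar\eps,|\omega|^{1/2}\}\}$ and $t=\lceil rm/4\rceil$. Explore the graph breadth first, one vertex per step. Let $\zeta_1,\zeta_2,\dots$ be the component sizes in the order found, so that $\E e^{i\omega V}=\E\prod_j\cos(\omega\zeta_j)$. Let $J$ be the number of components started in the first $t$ steps.

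The event $\{J\ge j\}$ equals $\{\zeta_1+\dots+\zeta_{j-1}<t\}$. On it, the $j$-th component is explored in a fresh graph $G(m'',p)$ with $m''\ge3m/4$ and $1-m''p\le2r$. By \eqref{tree}, each $k\le r^{-2}$ has conditional probability at least $\kappa k^{-3/2}$ of being its size. For such $k$ we have $|\omega k|\le\pi/2$. Hence, on $\{J\ge j\}$,
$$\E\big[\,|\cos\omega\zeta_j|\ \big|\ \zeta_1,\dots,\zeta_{j-1}\big]\le1-\kappa\omega^2r^{-3}.$$

At each step an undiscovered vertex is tested by at most one new edge. So $t-J$ is stochastically dominated by ${\rm Bin}(m,1-(1-p)^t)$, whose mean is at most $t-t^2/(4m)$. Chernoff's bound gives $\P(J<t^2/(8m))\le e^{-\kappa r^3m}$. Therefore
$$|\E e^{i\omega V}|\le e^{-\kappa r^3m}+e^{-\kappa\omega^2m/r}\le2e^{-\kappa\omega^2m/r},$$
where we used $\omega^2\le Cr^4$. Since $m\ge s^{3/2}$, we have $\omega^2m/r\ge\min\{|s\omega|^2,|s\omega|^{3/2}\}$. This proves the first claim of (a), and Fourier inversion gives the second.

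Suppose that (b) fails along a sequence. By \eqref{JL} and Theorem \ref{giant}(c), $\E V^2\le Cs^2$, and likewise for $V'$. So we may assume that $V/s$ and $(V'+h)/s$ converge in law. By (a), the limits have densities $f_1,f_2$ that extend to entire functions, and which are thus positive almost everywhere. Fourier inversion and dominated convergence show that
$$\tfrac s2\P(V=k)-f_1(k/s)\to0,\qquad\tfrac s2\P(V'+h=k)-f_2(k/s)\to0,$$
uniformly over $k\equiv m\pmod2$. The overlap of the two laws tends to $\int\min\{f_1,f_2\}>0$, a contradiction.
\end{proof}

\section{The magnetization chain}\label{chain}

From $X_0=x$, the percolation step produces independent graphs $G(m_\pm,p)$ with
$$m_\pm=\tfrac n2(1\pm x),\qquad m_+p=1+\tfrac c2(x+b),\qquad m_-p=1-\tfrac c2(x-b).$$
We mark their statistics with superscripts $\pm$. Then $nX_1$ has the law of $|U^++V^-|$, and $\rho(m_\pm p)m_\pm=n\phi(\pm x)$.

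\begin{lemma}\label{phi}
We have $\phi(x)=0$ for $x\le-b$. On $[-b,1]$ we have $-C\le\phi''\le-\kappa$ and $\frac12(1+3\kappa_0)\le\phi'\le1$ for a constant $\kappa_0>0$, and
$$\phi(x)=(x+b)-\tfrac c6(x+b)^2+O\big((x+b)^3\big).$$
If $c>2$, then $x_*$ is the only fixed point of $\phi$ in $[0,1]$, and $\phi'(x_*)=a_*$. Moreover $x_*\ge(1+3\kappa_0)b$ and $x_*\asymp1-a_*\asymp\sqrt\delta$, and $1-a_*\sim2\sqrt{\delta/3}$ as $\delta\to0$.
\end{lemma}

\begin{proof}
For $x>-b$, the number $g=c\phi(x)\in(0,c]$ solves
$$\frac{c(1+x)}2=\frac g2+\frac g2\coth\frac g2=1+\frac g2+\frac{g^2}{12}+O(g^4).$$
On $[0,\infty)$ the middle expression has a positive second derivative and a first derivative in $[\frac12,1)$. Inverting it gives the bounds and the expansion. Setting $g=cx$ gives the formulas for $x_*$ and $a_*$. Since $\phi(b)\ge(1+3\kappa_0)b$, we have $x_*\ge\phi(b)\ge(1+3\kappa_0)b$. The rest follows from $x+b-\phi(x)\asymp(x+b)^2$, from $1-\phi'(x)\asymp x+b$, and from $x_*^2\sim3\delta$ as $\delta\to0$.
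\end{proof}

\begin{prop}\label{step}
Let $X_0=x$ and $\eps=\frac c2(x+b)$. Fix $\eta>0$, on which constants may depend.
\begin{enumerate}
\item[(a)] We can write $X_1=|\phi(x)+\xi\phi(-x)|+R$, where $\xi$ is a uniform sign and $\E R^4\le Cn^{-4/3}$.
\item[(b)] If $x-b\ge\eta(x+b)$ and $\eps^3n$ exceeds a large constant, then
$$|\E X_1-\phi(x)|\le\frac C{n\eps^2},\qquad\E(X_1-\phi(x))^4\le\frac C{(n\eps)^2}.$$
\item[(c)] If in addition $\eps\to0$ and $\eps^3n\to\infty$, then $\E X_1=\phi(x)-(1+o(1))/(n\eps^2)$. If also $\delta=o(x)$, then $\Var X_1\sim2/(nx)$.
\item[(d)] Let $x,y\in[b,1-\eta]$ be states whose minus graphs have scales $s,s'$, in the sense of Theorem \ref{smooth}, with $1/B\le s/s'\le B$. Suppose that independent samples of $U^+$ from $x$ and from $y$ differ by at most $Bs$ with probability at least $1/2$. Then $\|Q(x,\cdot)-Q(y,\cdot)\|\le1-\kappa(B)$.
\end{enumerate}
\end{prop}

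\begin{proof}
For (a), write $V^-=\xi U^-$ and apply Theorem \ref{giant}(c) to both graphs.

For (b) and (c), put $S=U^++V^-$ and $\bar S=n\phi(x)\asymp\eps n$. Theorem \ref{giant} and \eqref{JL}, with its asymptotic form, give all the claims with $S/n$ in place of $X_1=|S|/n$. Taking the absolute value does not increase the fourth moment about $\bar S$. Moreover,
$$0\le\E|S|-\E S\le\frac{2\,\E(S-\bar S)^4}{\bar S^3}\le\frac{C\eps^{-2}}{\eps^3n}.$$
The second moment about $\bar S$ changes by $2\bar S(\E|S|-\E S)$, which is $o(n/\eps)$ in case (c).

For (d), condition on the two samples of $U^+$ and apply Theorem \ref{smooth}(b). The parity condition holds because $U^+\equiv n-m_-\pmod 2$.
\end{proof}

The next theorem takes the place of the crossing and overshoot analysis in \cite{LNNP}. Its proof uses a concave function of the distance with a jump at $0$, as in Eberle and Majka \cite{EM}.

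\begin{theorem}\label{couple}
Fix $\eta>0$ and let $nu^3\to\infty$. Let $J\subset[0,1-\eta]$ be an interval on which $\eta u\le x\pm b\le u/\eta$, let $\tau_J$ be its exit time, and put $\ell=(nu)^{-1/2}$. There are $C,\kappa_1>0$, depending on $\eta$, such that for $x,y\in J$ and $1\le t\le\kappa_1nu^3$,
$$\|Q^t(x,\cdot)-Q^t(y,\cdot)\|\le C\Big(\frac{\ell+|x-y|}{\ell\sqrt t}\Big)^{1/2}+\P_x(\tau_J\le t)+\P_y(\tau_J\le t).$$
\end{theorem}

\begin{theorem}\label{escape}
Assume one of the following.
\begin{enumerate}
\item[(A)] $\delta\sqrt n\to\infty$, $u=\sqrt\delta$ and $a=(1-\eta)x_*$, with $\eta\in(0,\frac12)$ fixed.
\item[(B)] $\delta\sqrt n\to\lambda$, $u=n^{-1/4}$ and $a=\eta u$, with $\eta$ fixed and small in terms of $\lambda$.
\end{enumerate}
Let $\tau$ be the hitting time of $[a,1]$. Uniformly in $x<a$, we have $\E_x\tau\le Ca/u^2$ and $\P_x(X_\tau>6a)\to0$. In case \textup{(B)}, $C$ does not depend on $\eta$.
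\end{theorem}

\begin{proof}[Proof of Theorem \ref{couple}]
For two copies $X,Y$ of the chain, put $Z_j=(X_j-Y_j)/\ell$. Let $H(v)=(1+v^2)^{1/4}$, and let $B$ be a large constant. We describe one step of a coupling from $(x,y)\in J^2$.

If $B\le|Z_0|\le\sqrt t$, move the copies independently. Then $Z_1=v+\xi$, where $v=(\phi(x)-\phi(y))/\ell$ satisfies $|Z_0|/2\le|v|\le|Z_0|$. Proposition \ref{step}(b) gives $|\E\xi|\le C(nu^3)^{-1/2}$ and $\E\xi^4\le C$. By Theorem \ref{smooth}(a), the atoms of $nX_1$ are at most $C/(n\ell)$, so $\E\xi^2\ge\kappa$. For $|v|\ge2$ and all $\xi$,
$$H(v+\xi)\le H(v)+H'(v)\xi+\tfrac12H''(v)\xi^2+C|\xi|^3|v|^{-5/2}.$$
This is Taylor's theorem when $|\xi|\le|v|/2$, and otherwise the last term dominates all the others. Since $H''(v)\sim-\frac14|v|^{-3/2}$, we get
$$\E H(Z_1)-H(Z_0)\le|v|^{-3/2}\Big(-\kappa+\frac{C|v|}{\sqrt{nu^3}}+\frac C{|v|}\Big)\le-\frac\kappa2\,t^{-3/4},$$
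provided $B$ is large and $\kappa_1$ is small.

If $0<|Z_0|<B$, use a maximal coupling. By Proposition \ref{step}(d) and Theorem \ref{giant}(a), the copies meet with probability at least $\kappa(B)$. Also $\E H(Z_1)\le C(B)$.

Let $\Psi(v)=(K+H(v))\mathbf 1_{v\ne0}$, with $K=(C(B)+1)/\kappa(B)$. In both cases $\Psi(Z_j)$ has drift at most $-\kappa t^{-3/4}$. Stop at the first time $\tau$ at which the copies meet, or $|Z_j|>\sqrt t$, or a copy leaves $J$. By optional stopping and Markov's inequality, both $\P(\tau>t)$ and $\P(|Z_\tau|>\sqrt t)$ are at most $C\Psi(Z_0)t^{-1/4}$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{escape}]
Put
$$L=\frac{2K}{u\sqrt n},\qquad F(x)=(L^3+x^3)^{1/3},\qquad x_0=\max\{An^{-1/3},(1+\kappa_0)b\}.$$
Here $K$ is a large constant in case (A) and $K=1$ in case (B), and $A$ is large in terms of $K$. We have $F'=x^2/F^2\le1$, $F''=2xL^3/F^5\ge0$ and $|F'''|\le C/F^2$. We show that $F(\max\{X_t,x_0\})$ has drift at least $\kappa u^2$ at every $x<a$. For $x>x_0$, Proposition \ref{step}(b) applies with $\eps\asymp x$, and it suffices to bound the drift of $F(X_t)$.

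\emph{Case 1: $x>x_0$ and $x\ge L/2$.} This occurs only in (A). By concavity, $\phi(x)-x\ge\eta\phi(0)\ge\kappa u^2$. Also $1/(nx^2)\le u^2/K^2$. For large $K$ we get $\E X_1\ge x+\kappa u^2$. The claim follows because $F$ is convex and $F'(x)\ge\kappa$.

\emph{Case 2: $x_0<x<L/2$.} Here $x\to0$ and $|\delta|/x\le CK^2/A^3$. In (A) we have $0\le\phi(x)-x\le K^2/(nx^2)$, and in (B) we have $|\phi(x)-x|\le C\eta^2/(nx^2)$. For large $A$, Proposition \ref{step}(b),(c) therefore gives
$$\E(X_1-x)\ge-\frac{1.1}{nx^2},\qquad\E(X_1-x)^2\ge\frac{1.9}{nx},\qquad\E|X_1-x|^3\le\frac C{nA^{3/2}}.$$
The second order Taylor expansion of $F(y)$ about $x$ has error at most $C|y-x|^3/F(x)^2$ for all $y\ge0$. To see this, use the bound on $F'''$ if $|y-x|\le F(x)/2$, and the bounds on $F'$ and $F''$ otherwise. Since $L^3/F(x)^3\ge8/9$,
$$\E F(X_1)-F(x)\ge\frac{-1.1+1.9\cdot\frac89-CA^{-3/2}}{nF(x)^2}\ge\frac1{2nF(x)^2}\ge\kappa u^2.$$

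\emph{Case 3: $x\le x_0$.} We claim that $X_1\ge\frac{1+2\kappa_0}{1+\kappa_0}x_0$ with probability at least $\kappa$. Passing to a subsequence, assume that $\delta n^{1/3}$ is bounded or tends to $+\infty$. If it is bounded, then $x_0=O(n^{-1/3})$. Given the graphs, $nX_1\ge|\C_1^+|$ with probability at least $1/2$, so the claim follows from Lemma \ref{large}. If it tends to $+\infty$, then $x_0=(1+\kappa_0)b$. Lemma \ref{phi} gives $\phi(x)+\phi(-x)\ge(1+3\kappa_0)b$, and the claim follows from Proposition \ref{step}(a). So the drift is at least
$$\kappa x_0F'(x_0)\ge\kappa\min\{x_0,x_0^3/L^2\}\ge\kappa u^2.$$

It remains to control the overshoot. For $x<a$ we have $\phi(x)+\phi(-x)\le x+2|b|\le5a$. Proposition \ref{step}(a) gives
$$\E(X_1-6a)_+\le Cn^{-4/3}a^{-3}=o(u^2),\qquad\P(X_1>6a)=o(u^2/a),$$
because $u^5\ge n^{-5/4}$. Hence $F(\max\{\min\{X_t,6a\},x_0\})$ also has drift at least $\kappa u^2$ on $[0,a)$. Its oscillation is at most $6a$, so $\E_x\tau\le Ca/u^2$. Finally, $\P_x(X_\tau>6a)\le\E_x\tau\cdot o(u^2/a)\to0$.
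\end{proof}

\section{Supercritical case}

Assume that $\delta\sqrt n\to\infty$, and put
$$u=\sqrt\delta,\qquad r=\frac1{u\sqrt n},\qquad t_*=\frac{\log(\delta^2n)}{2\log(1/a_*)}.$$
Then $ua_*^{t_*}=r=o(u)$, $ut_*\to\infty$ and $t_*=o(nu^3)$. Fix $\eta>0$ so small that $J=[(1-2\eta)x_*,(1+2\eta)x_*]$ is contained in $[(1+\kappa_0)b,1-\eta]$. For $X_0\ge(1-\eta)x_*$ we compare $X_t$ with the orbit $y_t=\phi^t(X_0)$, as Blanca and Song \cite{BS} do for fixed $c$. This orbit moves monotonically towards $x_*$.

\begin{lemma}\label{orbit}
If $|y_0-x_*|=O(u)$, then $|y_t-x_*|\asymp a_*^t|y_0-x_*|$. For every $y_0\ge(1-\eta)x_*$ and $t\ge1/u$, we have $|y_t-x_*|\le Cua_*^t$.
\end{lemma}

\begin{lemma}\label{track}
For $X_0\ge(1-\eta)x_*$ and $K>0$,
$$\P\Big(\max_{j\le t}|X_j-y_j|>\eta x_*\Big)\le\frac{Ct}{nu^3},\qquad\P(|X_t-y_t|>Kr)\le\frac C{K^2}+\frac{Ct}{nu^3}.$$
\end{lemma}

\begin{proof}[Proof of part (i) of Theorem \ref{main}]
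Let $K$ be large and $t_1=\lceil t_*+K/u\rceil$. By Theorem \ref{escape}, the chain visits $[(1-\eta)x_*,1]$ by time $K/u$ with probability at least $1-C/K$. Applying the two lemmas from that visit gives, for every initial state,
\begin{equation}\label{conc}
\P(|X_{t_1}-x_*|>2Kr)\le C/K+o(1).
\end{equation}
The same bound therefore holds under $\mu$.

Apply Theorem \ref{couple} with $t=\lceil K^3/u\rceil$ to two states within $2Kr$ of $x_*$. We have $\ell\le Cr$ and $\ell\sqrt t\ge K^{3/2}r$, and the exit probabilities are $o(1)$ by Lemma \ref{track}. Hence $\max_xd_x(t_1+t)\le CK^{-1/4}+o(1)$.

Next, $2^{t_*}/\sqrt n\to\infty$. If $\delta\to0$, this holds because $t_*/\log n\to\infty$. If $\delta$ is bounded away from $0$, it holds because $a_*\ge\frac12(1+3\kappa_0)$. The upper bound now follows from \eqref{reduce} and Lemma \ref{exch}(b).

For the lower bound, start at the state nearest to $(1+\eta)x_*$ and take $t=\lfloor t_*-K/u\rfloor$. By Lemma \ref{orbit}, $y_t-x_*\ge\kappa e^{\kappa K}r$, which exceeds $3Kr$ for large $K$. Lemma \ref{track} and \eqref{conc} for $\mu$ give $d(t)\ge1-C/K-o(1)$. The last sentence of (i) follows from Lemma \ref{phi}.
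\end{proof}

\begin{proof}[Proof of Lemma \ref{orbit}]
Let $v_t=y_t-x_*$, and assume $v_0\neq0$. By Lemma \ref{phi}, the ratio $v_{t+1}/v_t$ lies in $[\frac12,1-\kappa u]$ and equals $a_*+O(|v_t|)$. If $|v_0|=O(u)$, then $\sum_t|v_t|=O(1)$, and the first claim follows. If $v_0>0$ is arbitrary, then $v_{t+1}\le v_t-\kappa v_t^2$. Thus $v_t\le1/(\kappa t)$, which is $O(u)$ at $t=\lceil1/u\rceil$. Since $a_*^{\lceil1/u\rceil}\ge\kappa$, the second claim follows from the first.
\end{proof}

\begin{proof}[Proof of Lemma \ref{track}]
Let $\Delta_t=X_t-y_t$, and let $\tau$ be the first time that $|\Delta_t|>\eta x_*$. For $t<\tau$ we have $|\phi(X_t)-\phi(y_t)|\le(1-\kappa u)|\Delta_t|$, and Proposition \ref{step}(b) applies with $\eps\ge\kappa u$. Using $nu^4\ge1$,
$$\E[\Delta_{t+1}^2\mid X_t]\le(1-\kappa u)\Delta_t^2+\frac{C|\Delta_t|}{nu^2}+\frac C{nu}\le\Big(1-\frac{\kappa u}2\Big)\Delta_t^2+\frac{C}{nu}.$$
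It follows that $\E\Delta_{t\wedge\tau}^2\le Ct/(nu)$ and $\E[\Delta_t^2;\tau\ge t]\le Cr^2$. Apply Markov's inequality to each.
\end{proof}

\section{Subcritical case}

Assume that $\delta\sqrt n\to-\infty$, and put $u=|\delta|^{1/2}$. Now $b<0$, so $\phi(-x)=0$ for all $x\ge0$. In Lemmas \ref{ode} and \ref{finish} we also assume that $\delta\to0$. There $\eta\in(0,1)$ is fixed and $C$ does not depend on it.

\begin{lemma}\label{stat}
$\E_\mu X_0^2\le C/(n|\delta|)=o(u^2)$.
\end{lemma}

\begin{lemma}\label{ode}
From every state, the hitting time of $[0,u/\eta]$ has mean at most $C\eta/u$. If $X_0=zu$ with $z\in[\eta,1/\eta]$, and $\tau$ is the hitting time of $[0,\eta u]$, then
$$u\tau-\int_\eta^z\frac{dy}{1+y^2/3}\to0\quad\text{in probability, uniformly in }z.$$
\end{lemma}

\begin{lemma}\label{finish}
If $|M(\sigma)|/n\le\eta u$ and $t=\lceil\sqrt\eta/u\rceil$, then $\|P^{2t}(\sigma,\cdot)-\pi_n\|\le C\eta^{1/4}+o(1)$.
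\end{lemma}

\begin{proof}[Proof of part (iii) of Theorem \ref{main}]
Let $t_0=\int_0^\infty(1+y^2/3)^{-1}dy=\pi\sqrt3/2$. By Lemma \ref{ode}, the chain visits $[0,\eta u]$ by time $(t_0+\sqrt\eta)/u$ with probability at least $1-C\sqrt\eta-o(1)$. The strong Markov property and Lemma \ref{finish} give
$$d\big(\lceil(t_0+4\sqrt\eta)/u\rceil\big)\le C\eta^{1/4}+o(1).$$
Conversely, fix $s<t_0$, take $\eta$ small, and start at the largest state below $u/\eta$. By Lemma \ref{ode}, $X_{\lfloor s/u\rfloor}>\eta u$ with probability tending to $1$. By Lemma \ref{stat}, $\mu((\eta u,1])\to0$. Thus $d(\lfloor s/u\rfloor)\to1$.
\end{proof}

\begin{proof}[Proof of part (iv) of Theorem \ref{main}]
We may assume that $c_n\to c_\infty<2$ and that $k=k(c_n)$ is constant. The map $\phi$ is increasing and $1$-Lipschitz. So Proposition \ref{step}(a) gives $\E|X_t-\phi^t(X_0)|\le Cn^{-1/3}$ for $t\le k$. Since $\phi^{k-1}(1)\le-b$, the hypothesis of Lemma \ref{exch}(c) holds in probability at time $k-1$. Hence $\max_\sigma e_\sigma(k+1)\to0$. Also $X_k\to0$ in probability.

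Consider one step from states $x_n\to0$. By \eqref{JL} and its asymptotic form, $(\Sigma_2^++\Sigma_2^-)/n\to(1-c_\infty/2)^{-1}$ and $(\Sigma_4^++\Sigma_4^-)/n^2\to0$ in probability. By Lyapunov's theorem, $(V^++V^-)/\sqrt n$ has a normal limit that does not depend on the sequence $x_n$. Theorem \ref{smooth}(a), applied to $V^-$, turns this into a local limit theorem. Thus $\|Q(x_n,\cdot)-Q(y_n,\cdot)\|\to0$ whenever $x_n,y_n\to0$. Together with Lemma \ref{stat} this gives $\max_xd_x(k+1)\to0$, and so $d(k+1)\to0$.

If $c$ is fixed and $X_0=1$, then $X_{k-1}\to\phi^{k-1}(1)>0$ in probability. By Lemma \ref{stat}, $d(k-1)\to1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stat}]
Work under $\pi_n$, and let $M'=M-\sigma(v)$ for a fixed vertex $v$. Then $\E\sigma(v)M'=\E[M'\tanh(\beta M')]$ lies in $[0,\beta\,\E (M')^2]$. In particular $\E(M')^2\le\E M^2$. Hence $\E M^2/n=1+\E\sigma(v)M'\le1+\beta\,\E M^2$. Now use $\beta n=1+\delta+O(1/n)$.
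\end{proof}

\begin{proof}[Proof of Lemma \ref{ode}]
Let $I=\{x:x+b<An^{-1/3}\}$. By Proposition \ref{step}(c), there are constants $A$ and $\eps_0>0$ such that $\E_xX_1\le\phi(x)$ whenever $An^{-1/3}\le x+b\le\eps_0$. For larger $x$, part (b) of that proposition gives $\E_xX_1\le\phi(x)+C/n$. Since $\phi(x)\le x+b-\kappa(x+b)^2$,
\begin{equation}\label{down}
\E_xX_1\le x-\kappa(u^2+x^2),\qquad x\notin I.
\end{equation}
All points of $I$ are $o(u)$, so Lemma \ref{descent} gives the first claim.

For $x=zu$ with $z\in[\eta/2,2/\eta]$, use Lemma \ref{phi}, Proposition \ref{step}(b) and $nu^4\to\infty$. They show that a step of $X_t/u$ has mean $-u(1+z^2/3+o(1))$ and variance $O(1/(nu^3))=o(u)$. Stop $X_t/u$ when it leaves this interval. By Doob's inequality, its martingale part tends to $0$ uniformly over $O(1/u)$ steps. By Gronwall's lemma, $X_{\lfloor s/u\rfloor}/u$ converges uniformly, in probability, to the solution of $\dot z=-(1+z^2/3)$ until that solution reaches $3\eta/4$. This gives the second claim.
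\end{proof}

\begin{proof}[Proof of Lemma \ref{finish}]
We apply Lemma \ref{small} to the set $I$ above. By Proposition \ref{step}(a), $\E_xX_1\le C_1n^{-1/3}$ and $\E_xX_2\le Cn^{-1/3}$ for $x\in I$. So from $I$ the chain enters $[0,2C_1n^{-1/3}]$ in one step with probability at least $1/2$. On this interval the minus graph has scale $s\asymp(n/(u^2+n^{-1/3}))^{1/2}$. Also $\E(U^+)^2=\E\Sigma_2^+\le Cs^2$ there, by \eqref{JL} if $u^2n^{1/3}$ is large and by Theorem \ref{giant}(c) otherwise. Proposition \ref{step}(d) now gives the hypothesis of Lemma \ref{small}.

By \eqref{down}, the hitting time $\tau$ of $I$ satisfies $\E_x\tau\le Cx/u^2$. With Lemma \ref{stat} we get, for $x\le\eta u$,
$$h(x)\le C\,\frac{x+o(u)+n^{-1/3}+u^2}{u^2}\le\frac{C\eta}u.$$
Hence $d_x(2t)\le C\eta^{1/4}$. By the strong Markov property at $\tau$ and Lemma \ref{exch}(c),
$$e_\sigma(2t)\le\P_x(\tau>2t-2)+o(1)\le C\sqrt\eta+o(1).$$
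Now apply \eqref{reduce}.
\end{proof}

\section{Critical case}

Assume that $\delta\sqrt n\to\lambda$. Put $T=n^{1/4}$ and $Z_t=TX_t$. In this section $Q$, $\mu$ and $d_z$ refer to the rescaled chain $Z_t$. Let $S_t$ be the semigroup of the diffusion \eqref{gen}. Let $\DD$ be the space of smooth functions on $(0,\infty)$ whose derivative has compact support, extended to $0$ by continuity. The diffusion is regular and conservative, with scale density $z/w(z)$ and speed measure $\nu$. So $q_t(z,y)$ is positive, symmetric, and jointly continuous in $t,z,y>0$; see \cite[Section 4.11]{IM}.

\begin{lemma}\label{diff}
\textup{(a)} $\DD$ is a core for the generator of $S_t$ on $L^2(\nu)$.

\textup{(b)} For $t>0$, the closure $\mathcal K_t$ of $\{q_t(z,\cdot):z>0\}$ in $L^1(\nu)$ is compact.

\textup{(c)} $D_\lambda$ is a decreasing homeomorphism from $(0,\infty)$ onto $(0,1)$.
\end{lemma}

\begin{lemma}\label{genconv}
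The measures $\mu$ converge weakly to $\nu$. For $\psi\in\DD$, we have $T(Q\psi-\psi)-\LL\psi\to0$ uniformly on the state space.
\end{lemma}

\begin{theorem}\label{tv}
If the states $z_n$ converge to $z\in(0,\infty)$, then for every $t>0$,
$$d_{z_n}(\lfloor tT\rfloor)\to\tfrac12\|q_t(z,\cdot)-1\|_{L^1(\nu)}.$$
\end{theorem}

\begin{proof}[Proof of part (ii) of Theorem \ref{main}]
By \eqref{reduce} and Lemma \ref{exch}(a), $d(\lfloor tT\rfloor)=\max_zd_z(\lfloor tT\rfloor)+o(1)$. Theorem \ref{tv} shows that the lower limit is at least $D_\lambda(t)$.

Let $\eta$ be small. Lemma \ref{phi} and Proposition \ref{step}(b) give $\E_xX_1\le x-\kappa x^2$ for $x>1/(\eta T)$. Run the chain until $Z\le1/\eta$, and then until $Z\ge\eta$. By Lemma \ref{descent} and Theorem \ref{escape}, this takes expected time at most $C\eta T$ and ends in $[\eta,1/\eta]$ with probability $1-o(1)$. So for $0<s<t$, the strong Markov property and Theorem \ref{tv} give
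$$\limsup d(\lfloor tT\rfloor)\le C\eta/s+D_\lambda(t-s).$$
Let $\eta\to0$ and then $s\to0$. With Lemma \ref{diff}(c), this proves the claims about $d$ and $\Tm$.

Use functions in $\DD$ as test functions in the Rayleigh quotient. Lemmas \ref{genconv} and \ref{diff}(a) give $\limsup T\gap\le\gamma_\lambda$. On the other hand, $(1-\gap)^j\le2d(j)$ for all $j$; see \cite[Section 12.2]{LPW}. Hence, for all integers $k\ge1$,
$$\liminf T\gap\ge-k^{-1}\log(2D_\lambda(k)).$$
In particular $\gamma_\lambda>0$. By Lemma \ref{diff}(b), the operator $f\mapsto S_1f-\nu(f)$ is compact on $L^1(\nu)$, and so, by duality, on $L^\infty(\nu)$. Its $k$-th power has norm $2D_\lambda(k)$ on $L^\infty(\nu)$. Its eigenfunctions there lie in $L^2(\nu)$, so its spectral radius is at most $e^{-\gamma_\lambda}$. Letting $k\to\infty$ gives $\liminf T\gap\ge\gamma_\lambda$.
\end{proof}

\subsection{The limiting diffusion: Proof of Lemma \ref{diff}}

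(a) By It\^o's formula, $\DD$ lies in the domain of the generator. It suffices to show that $(1-\LL)\DD$ is dense. Let $h\in L^2(\nu)$ be orthogonal to it. Then $h$ solves $\LL h=h$ weakly, so it is smooth on $(0,\infty)$. Put $j=wh'/z$. The derivative $j'=wh$ is integrable, so $j$ has limits at $0$ and $\infty$. For $\psi\in\DD$, integration by parts gives
$$0=\int h(\psi-\LL\psi)\,d\nu=\int(j\psi)'\,dz=j(\infty)\psi(\infty)-j(0)\psi(0).$$
Thus $j(0)=j(\infty)=0$. Since $h'=zj/w$ is bounded near $0$, we have $hj\to0$ at $0$. Also $(hj)'=zj^2/w+wh^2\ge0$, so $hj\ge0$. Then $(j^2)'=2whj\ge0$, and $j(\infty)=0$ forces $j=0$. Hence $h=0$.

(b) The mean time for the diffusion to reach $a$ from $z$ is
$$\int_z^a\frac{y\,\nu((0,y))}{w(y)}\,dy\quad\text{if }z<a,\qquad\int_a^z\frac{y\,\nu((y,\infty))}{w(y)}\,dy\quad\text{if }z>a.$$
The first integrand is $O(y^2)$ at $0$ and the second is $O(y^{-2})$ at $\infty$. So $[\eta,1/\eta]$ is reached in mean time at most $C\eta$ from every point. By the strong Markov property, each $q_t(z,\cdot)$ is within $C\eta/t$ of the closed convex hull of
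$$\{q_s(y,\cdot):t/2\le s\le t,\ \eta\le y\le1/\eta\}.$$
This set is compact in $L^1(\nu)$ by Scheff\'e's lemma, and therefore so is its closed convex hull. As $\eta$ is arbitrary, $\mathcal K_t$ is totally bounded.

(c) For $s\ge0$ we have $2D_\lambda(t+s)=\max_{h\in\mathcal K_t}\|S_s(h-1)\|_1$. So $D_\lambda$ is continuous, by strong continuity of the semigroup and compactness. It is positive because $S_t$ is injective on $L^2(\nu)$. Positivity of $q_s$ gives $\|S_sf\|_1<\|f\|_1$ for every $s>0$ and every nonzero $f$ of mean $0$. Hence $D_\lambda$ is strictly decreasing.

The same inequality shows that invariant functions are constant. By the spectral theorem and approximation, $S_sf\to\nu(f)$ in $L^1(\nu)$ as $s\to\infty$, uniformly on compact sets. So $D_\lambda(\infty)=0$. Finally, $D_\lambda(0+)=1$ because the paths are continuous and $\nu$ has no atoms.\qed

\subsection{Convergence to the diffusion: Proof of Theorem \ref{tv}}

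\begin{proof}[Proof of Lemma \ref{genconv}]
The stationary weight of a state $x>0$ is proportional to $\binom n{n(1+x)/2}e^{\beta n^2x^2/2}$, where $\beta n=1+\delta+O(1/n)$. The first claim follows from Stirling's formula and
$$\tfrac{1+x}2\log(1+x)+\tfrac{1-x}2\log(1-x)=\tfrac{x^2}2+\tfrac{x^4}{12}+O(x^6).$$
The remainder is nonnegative, which gives tightness.

By Lemma \ref{phi} and Proposition \ref{step}(b),(c), uniformly for $z$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{moments}
T\,\E_z(Z_1-z)\to\lambda-\frac{z^2}3-\frac1{z^2},\qquad T\,\E_z(Z_1-z)^2\to\frac2z,
\end{equation}
and $T\,\E_z|Z_1-z|^3\to0$. Suppose that $\psi'$ is supported in $[\eta,1/\eta]$. For $z\in[\eta/2,3/\eta]$, the second claim follows by Taylor expansion. For other $z$ we have $\LL\psi(z)=0$, and Proposition \ref{step}(a) gives
$$\P_z(\psi(Z_1)\ne\psi(z))=O(T^4n^{-4/3})=o(1/T).\qedhere$$
\end{proof}

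\begin{proof}[Proof of Theorem \ref{tv}]
Let $y,y'$ be states in a compact interval of $(0,\infty)$ with $|y-y'|\le\eta$, where $\eta<t$ is small. By \eqref{moments} and Doob's inequality, the chain leaves a slightly larger fixed interval within $\eta T$ steps with probability at most $C\eta$. Theorem \ref{couple}, with $u=1/T$ and time $\lfloor\eta T\rfloor$, therefore gives
\begin{equation}\label{equi}
\|Q^{\lfloor tT\rfloor}(y,\cdot)-Q^{\lfloor tT\rfloor}(y',\cdot)\|\le C\eta^{1/4}+o(1).
\end{equation}

Let $f$ be continuous with compact support in $(0,\infty)$, and put $f^n_s=Q^{\lfloor sT\rfloor}f$. By reversibility and Lemma \ref{genconv}, for $\psi\in\DD$ and locally uniformly in $s$,
$$\mu(f_s^n\psi)=\mu(f\psi)+\int_0^s\mu(f^n_r\,\LL\psi)\,dr+o(1).$$
In particular the left side is asymptotically Lipschitz in $s$. The space $\DD$ is uniformly dense in $C[0,\infty]$. So every subsequence has a further one along which, for all $s$, the measures $f_s^n\mu$ converge weakly to $f_s\nu$ for some functions with $|f_s|\le\|f\|_\infty$. The limits satisfy
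$$\nu(f_s\psi)=\nu(f\psi)+\int_0^s\nu(f_r\,\LL\psi)\,dr.$$
By Lemma \ref{diff}(a), this holds for all $\psi$ in the domain of the generator. Then $s\mapsto\nu(f_s\,S_{t-s}\psi)$ has derivative zero, and hence $f_t=S_tf$. The functions $f^n_t$ are asymptotically equicontinuous by \eqref{equi}, the function $S_tf$ is continuous, and $w>0$. It follows that $f^n_t\to S_tf$ locally uniformly on $(0,\infty)$.

Now take $f\ge0$ supported in $[z-\eta/2,z+\eta/2]$, with $\nu(f)=1$. By reversibility, the chain started from $f\mu/\mu(f)$ has density $f^n_t/\mu(f)$ with respect to $\mu$ at time $\lfloor tT\rfloor$. Its distance from $\mu$ thus tends to $\frac12\|S_tf-1\|_1$. By \eqref{equi}, this distance is within $C\eta^{1/4}+o(1)$ of $d_{z_n}(\lfloor tT\rfloor)$. As $\eta\to0$ we have $S_tf\to q_t(z,\cdot)$ in $L^1(\nu)$, which completes the proof.
\end{proof}

\section{Very high and very low temperatures}\label{extreme}

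To take the supremum over all $p$, we need one more bound.

\begin{prop}\label{ext}
If $c\to0$, or if $c\to\infty$ with $p<1$, then $\Tm(\alpha)=O(\log n)$.
\end{prop}

\begin{proof}[Proof of Corollary \ref{cor}]
Every sequence $p_n$ has a subsequence covered by Theorem \ref{main} or Proposition \ref{ext}. This gives the first claim. It also shows that $n^{-1/4}\sup_p\Tm(\alpha)$ is bounded. In every case other than part (ii) of the theorem we have $\Tm(\alpha)=o(n^{1/4})$. So part (ii) shows that the upper and lower limits both equal $\sup_\lambda D_\lambda^{-1}(\alpha)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ext}]
We may assume $p>0$. By Lemma \ref{exch}(a), it suffices to couple two copies of the size $Y_t$ of the smaller spin class. Consider $G(m,p)$ with $n/2\le m\le n$ and $\theta=mp$. If $c\to0$, then $p\,\E\Sigma_2'\to0$ by \eqref{JL}. If $c\to\infty$, counting spanning trees gives
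\begin{equation}\label{crude}
p\,\E\Sigma_2'\le\sum_{1\le k\le m/2}\binom mkk^kp^k(1-p)^{km/2}\le\sum_{k\ge1}\big(e\theta e^{-\theta/2}\big)^k\le e^{-c/5}.
\end{equation}

We use path coupling \cite{BD} on $\mathcal G=\{y:y\le1/(10p)\}$. Represent adjacent states of $\mathcal G$ by configurations that differ at a single vertex $v$, with plus as the majority spin. Use the same open edges away from $v$. In both chains give spin $+1$ to the cluster containing the largest plus component of this common graph, which does not change the law of $Y_1$. Give equal spins to the other components that are joined to $v$ in neither chain, and independent spins to the remaining clusters. The expected number of disagreements is at most
$$\tfrac12+p\,\E\Sigma_2^-+p\,\E(\Sigma_2')^+\le\tfrac12+\tfrac19+o(1)\le\tfrac23.$$
So two copies can be coupled with $\E|Y_t-Y_t'|$ contracting by a factor $2/3$ as long as both are in $\mathcal G$. If $c\to0$, then $\mathcal G$ is the whole state space and we are done.

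Let $c\to\infty$. Giving spin $+1$ to $\C_1^+$, we have $Y_1\le\frac12(Y_0+(\Sigma_1')^+-R)$, where $R$ is the signed sum of all other component sizes. By \eqref{crude}, $\E Y_t\le1/n+e^{-c/5}/p$ at $t=\lceil2\log_2n\rceil$. If $p\ge n^{-1/2}$, both copies are then at $0$ with probability $1-o(1)$.

Otherwise both are in $\mathcal G$ with probability $1-o(1)$, and it suffices to show that a step leaves $\mathcal G$ with probability $O(p)$. Leaving requires $|R|>1/(20p)$ or $(\Sigma_1')^+>1/(20p)$. The first event has probability $O(p)$, since $\E R^2\le1/p$. On the second, some union of plus components has size $k\in[1/(20p),m_+/2]$. With $\theta=m_+p$, this has probability at most
$$\sum_{k\ge1/(20p)}\binom{m_+}ke^{-k\theta/2}\le\sum_{k\ge1/(20p)}\big(20e\theta e^{-\theta/2}\big)^k=O(p).\qedhere$$
\end{proof}

\end{document}
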